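# The $n$-particle spaces of Yang–Baxter deformed commutation relations: norm bounds, angles and Koszulity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $T$ be a self-adjoint contractive solution of the Yang–Baxter equation. Daletskii, Kalyuzhny, Lytvynov and Proskurin described the $n$-particle spaces of the $T$-deformed Fock space as sets. We estimate their Hilbert space structure. If $1+T$ has no spectrum in $(0,\delta)$, where $\delta\le1$, then the $n$-th symmetrizer has no spectrum in $(0,(\delta/9)^{n-1})$. This is optimal for all $n$ and $\delta$, up to the value of the constant $9$. For every $T$ we also show that neighbouring relation spaces meet at an angle of at least $\pi/3$. This gives a closure-free description of all relations among creation operators, with a sharp constant. In finite dimension it shows that the creation operators generate a Koszul algebra.

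## 1. Introduction

Let $H$ be a separable complex Hilbert space. Let $T=T^*$ be an operator on $H\otimes H$ with
$$\|T\|\le 1,\qquad T_1T_2T_1=T_2T_1T_2,$$
where $T_i$ denotes $T$ acting on the factors $i,i+1$ of $H^{\otimes n}$. For a reduced word $w=s_{i_1}\cdots s_{i_m}$ in $S_n$, put $T_w=T_{i_1}\cdots T_{i_m}$. Define
$$\mathcal P_n=\sum_{w\in S_n}T_w,\qquad \mathcal F_n=(\ker\mathcal P_n)^\perp .$$
Bożejko and Speicher [2] proved that $\mathcal P_n\ge0$. The *$n$-particle space* is $\mathcal F_n$ with the *Fock norm* $\langle\mathcal P_nf,f\rangle^{1/2}$.

Let $\mathbb P_n$ be the orthogonal projection of $H^{\otimes n}$ onto $\mathcal F_n$, and let $E_i$ be the orthogonal projection onto $K_i=\ker(1+T_i)$. Put
$$Q_1=\prod_{i\text{ odd}}(1-E_i),\qquad Q_2=\prod_{i\text{ even}}(1-E_i).$$

### Previous results

Jørgensen, Proskurin and Samoĭlenko [8] proved that
$$\ker\mathcal P_n=\overline{K_1+\dots+K_{n-1}}.\tag{1}$$
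From this, Daletskii, Kalyuzhny, Lytvynov and Proskurin [4, Theorem 2.2 and Proposition 2.1] obtained
$$\mathcal F_n=\{f:(1-T_i)f\in\overline{\operatorname{ran}(1-T_i^2)}\text{ for all }i\},$$
and showed that $\mathbb P_n$ is twice the parallel sum of $Q_1$ and $Q_2$. They also found the quadratic relations among creation operators, and applied these results to multicomponent quantum systems.

These results do not compare the Fock norm with the tensor norm. Correa da Silva and Lechner [3, §2.1] point out that in general $\mathcal F_n$ must be completed, unless $\mathcal P_n$ is bounded below on it. A lower bound is known in two situations.

* If $\|T\|\le q<1$, then $\mathcal P_n$ is invertible [2]. Bożejko [1] proved $\mathcal P_{n+1}\ge\omega(q)(1\otimes\mathcal P_n)$, and hence $\mathcal P_n\ge\omega(q)^{n-1}$. Here $\omega(q)$ is given by an infinite product and is exponentially small in $1/(1-q)$.
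* For special $T$, such as unitary ones, $\mathcal P_n$ is a multiple of $\mathbb P_n$; see [4, §1].

I know of no earlier lower bound, and no completeness criterion, for general $T$ of norm one. Koszulity of the algebra $\bigoplus_nH^{\otimes n}/\ker\mathcal P_n$ is known for special classes, notably Hecke symmetries [7, 12] and the relations of diagonal type in [5].

### New results

**Theorem A.** Let $n\ge2$ and $0<\delta\le1$.

1. If $\sigma(T)\cap(-1,-1+\delta)=\emptyset$, then
$$\mathcal P_n\ \ge\ \Big(\frac{\delta}{8+\delta}\Big)^{n-1}\mathbb P_n\ \ge\ (\delta/9)^{n-1}\,\mathbb P_n .$$
2. If $\|T\|\le1-\delta$, then $\mathcal P_n\ge\delta^{n-1}$.
3. If $T=(1-\delta)F$, where $F$ is the flip and $\dim H\ge n$, then $0<\min\sigma(\mathcal P_n)\le(24\delta)^{n-1}$.

In part 1, both $1$ and $-1$ may be eigenvalues of $T$, and the spectrum may accumulate at $1$. The hypothesis holds for some $\delta$ whenever $\dim H<\infty$. A hypothesis of this form is necessary, because $\mathcal P_2=1+T$. Part 2 replaces $\omega(q)^{n-1}$ by $(1-q)^{n-1}$. Part 3 shows that both bounds have the right order in $\delta$ and $n$ simultaneously.

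The next theorem needs no spectral hypothesis. For closed subspaces $U,V$, let $c(U,V)=\|P_UP_V-P_{U\cap V}\|$ be the cosine of the Friedrichs angle. For $J\subseteq S=\{1,\dots,n-1\}$ put
$$K_J=\bigcap_{j\in J}K_j,\qquad Z_J=K_J\cap\bigcap_{i\in S\setminus J}K_{J\cup\{i\}}^{\perp}.$$
Thus $K_\emptyset=H^{\otimes n}$, and $Z_\emptyset=\mathcal F_n$ by (1).

**Theorem B.** For every $T$ and every $n\ge2$:

1. $c(K_i,K_{i+1})\le\frac12$ for $1\le i\le n-2$.
2. $\sum_iE_i\ge(1-\cos\frac\pi n)(1-\mathbb P_n)$. Every $f\in\ker\mathcal P_n$ can be written as
$$f=\sum_if_i,\qquad T_if_i=-f_i,\qquad \sum_i\|f_i\|^2\le\frac{\|f\|^2}{1-\cos(\pi/n)}.$$
In particular, the closure in (1) is unnecessary.
3. $\|(Q_1Q_2)^k-\mathbb P_n\|\le\cos^{2k-1}(\pi/n)$ for all $k\ge1$.
4. For every $J\subseteq S$, the space $K_J$ is the direct, not necessarily orthogonal, sum of the $Z_I$ with $I\supseteq J$.

The constants in parts 1–3 are attained by the flip on $\mathbb C^2$.

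Section 6 derives three consequences: an exact completeness criterion, its form for the multicomponent systems of [4], and Koszulity together with a formula for $\dim\mathcal F_n$.

**Methods and credit.** The Euler–Solomon identity (3) and the use of the longest permutation come from [2, 8]. The new ingredient for Theorem A is Proposition 3, which treats the spectral region where that identity degenerates. The new ingredient for Theorem B is part 1. Passing from pairwise angles to global statements follows Kassabov [9], whose results contain the spectral gap in part 2 for unitary $T$, and Grinbaum-Reizis and Oppenheim [6].

## 2. Braid families

A *braid family of rank* $r=n-1$ is a family of self-adjoint contractions $T_1,\dots,T_r$ on a Hilbert space $\mathcal K$ such that
$$T_iT_{i+1}T_i=T_{i+1}T_iT_{i+1},\qquad T_iT_j=T_jT_i\quad(|i-j|\ge2).$$
It has *gap* $\delta$ if no $T_i$ has spectrum in $(-1,-1+\delta)$. We keep the notation $T_w,K_i,E_i$.

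For $J\subseteq S$, let $W_J\subseteq S_n$ be generated by the $s_j$ with $j\in J$, and let $w_J$ be its longest element. Put
$$\mathcal P_J=\sum_{w\in W_J}T_w,\qquad\Delta_J=T_{w_J},\qquad \mathcal P=\mathcal P_S,\qquad\Delta=\Delta_S.$$
These operators are self-adjoint. The positivity theorem of [2] holds for every braid family, so $\mathcal P_J\ge0$.

Let $D_J$ be the sum of the $T_u$ over those $u\in S_n$ that have no left descent in $J$. Every permutation is uniquely a product $vu$ with $v\in W_J$ and such a $u$, and the lengths add. Hence
$$\mathcal P=\mathcal P_JD_J.\tag{2}$$
Likewise, $\Delta_JD_J$ is the sum of the $T_w$ over those $w$ whose left descent set contains $J$. Only the identity has no descents, so inclusion–exclusion gives
$$\sum_{J\subseteq S}(-1)^{|J|}\Delta_JD_J=1.\tag{3}$$

We use two standard facts about the positive braid monoid. First, $\Delta T_i=T_{n-i}\Delta$. Thus $\Delta$ commutes with $\mathcal P$, and $\Delta^2$ commutes with every $T_i$. Second, the Jucys–Murphy elements
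$$g_1=1,\qquad g_{k+1}=T_kg_kT_k$$
commute with each other, and $g_1\cdots g_n=\Delta^2$. Clearly $0\le g_k\le1$, and $g_k$ commutes with $T_j$ for $j\ge k+1$.

## 3. The main estimate

Fix $0<\delta\le1$ and put
$$\varphi(s)=\frac{4\delta}{\delta+1-s}-3,\qquad 0\le s\le1 .$$
Then $\varphi(1)=1$, and for $s>0$,
$$\varphi(s)\ge1-\tfrac4\delta(1-s)\ge1+\tfrac4\delta\log s.\tag{4}$$

**Lemma 1.** Let $T$ be a self-adjoint contraction on a Hilbert space with no spectrum in $(-1,-1+\delta)$. Let $g$ be an operator with $0\le g\le1$. Then for every $x\perp\ker(1+T)$,
$$\operatorname{Re}\langle\varphi(g)x,Tx\rangle\ge\langle\varphi(TgT)x,x\rangle .$$

*Proof.* Put $\kappa=1+1/\delta$ and
$$B=1+\frac{1-g}\delta,\qquad B'=1+\frac{1-TgT}\delta=TBT+\kappa(1-T^2).$$
Then $\varphi(g)=4B^{-1}-3$ and $\varphi(TgT)=4B'^{-1}-3$. On $\ker(1+T)^\perp$ we have $1+T\ge\delta$, so we may define
$$y=\tfrac12(1+T)x,\qquad z=\tfrac12(1-T)x,\qquad w=\tfrac12(2+T)(1+T)^{-1}x .$$
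These satisfy $x=Ty+(1-T^2)w$. With $u=B'^{-1}x$, completing squares gives
$$\begin{aligned}
\langle B'^{-1}x,x\rangle&=2\operatorname{Re}\langle x,u\rangle-\langle B'u,u\rangle\\
&=\big[2\operatorname{Re}\langle y,Tu\rangle-\langle BTu,Tu\rangle\big]
+\big[2\operatorname{Re}\langle(1-T^2)w,u\rangle-\kappa\langle(1-T^2)u,u\rangle\big]\\
&\le\langle B^{-1}y,y\rangle+\kappa^{-1}\langle(1-T^2)w,w\rangle .
\end{aligned}$$
Since $x=y+z$, $Tx=y-z$ and $B\ge1$, we also have
$$\operatorname{Re}\langle B^{-1}x,Tx\rangle=\langle B^{-1}y,y\rangle-\langle B^{-1}z,z\rangle\ge\langle B^{-1}y,y\rangle-\|z\|^2 .$$
So the left side of the asserted inequality exceeds the right side by at least $\langle h(T)x,x\rangle$, where
$$h(t)=3(1-t)-(1-t)^2-\frac{\delta}{1+\delta}\,\frac{(1-t)(2+t)^2}{1+t}
=\frac{(1-t)(2+t)(1+t-\delta)}{(1+\delta)(1+t)} .$$
This is nonnegative on $[-1+\delta,1]$. ∎

The next lemma is a form of Lyapunov's criterion.

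**Lemma 2.** Let $P,P',R,X$ be bounded operators on $\mathcal K$ with $P,P'\ge0$, $P=P'R$, and $PX$ self-adjoint. If $\operatorname{Re}\langle PX\xi,R\xi\rangle\ge0$ for all $\xi$, then $PX\ge0$.

*Proof.* Let $\mathcal K_P$ be the Hausdorff completion of $\mathcal K$ for the seminorm $\|\xi\|_P=\langle P\xi,\xi\rangle^{1/2}$. We first recall a classical fact. If $Y$ is bounded and $PY$ is self-adjoint, then iterating the Cauchy–Schwarz inequality gives
$$\|Y\xi\|_P^{2^k}\le\|\xi\|_P^{2^k-1}\,\|Y^{2^k}\xi\|_P .$$
Taking roots and letting $k\to\infty$ gives $\|Y\xi\|_P\le\|Y\|\,\|\xi\|_P$. So $Y$ induces a bounded self-adjoint operator on $\mathcal K_P$.

This applies to $X$ on $\mathcal K_P$ and to $R$ on $\mathcal K_{P'}$. In particular $P\le\|R\|P'$, so the identity of $\mathcal K$ induces a bounded map $A:\mathcal K_{P'}\to\mathcal K_P$ with dense range. Since $P=P'R$, its adjoint is induced by $R$. Therefore $R$ induces on $\mathcal K_P$ the positive *injective* operator $M=AA^*$.

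The hypothesis says that $MX+XM\ge0$ on $\mathcal K_P$. Let $y\in\mathcal K_P$ lie in the spectral subspace of $X$ for $(-\infty,-\varepsilon]$, where $\varepsilon>0$. The function $t\mapsto\langle Me^{tX}y,e^{tX}y\rangle_P$ is nondecreasing and tends to $0$ as $t\to\infty$. Hence $\langle My,y\rangle_P\le0$, and so $y=0$. Thus $X\ge0$ on $\mathcal K_P$, which means $PX\ge0$. ∎

For a braid family and $1\le k\le n$ put
$$L_k=\mathcal P_{\{k,\dots,n-1\}},\qquad R_k=1+T_k+T_kT_{k+1}+\dots+T_k\cdots T_{n-1}.$$
Thus $L_1=\mathcal P$ and $L_n=R_n=1$. Set $L_{n+1}=1$. By (2) and self-adjointness,
$$L_k=L_{k+1}R_k=R_k^*L_{k+1}.\tag{5}$$
For $k<n$ we have $R_k=1+T_kR_{k+1}$, and hence
$$L_k=L_{k+1}+R_{k+1}^*L_{k+2}T_kR_{k+1}.\tag{6}$$

**Proposition 3.** If a braid family has gap $\delta$ and $\Delta$ is invertible, then
$$R_1^*L_2R_1\ \ge\ \Big(n+\frac4\delta\log\Delta^2\Big)\mathcal P .$$

*Proof.* Each $g_j\ge\Delta^2$ is invertible. Put $\varphi_k=\varphi(g_k)$ and
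$$\Lambda_k=\sum_{j=k}^n\Big(1+\frac4\delta\log g_j\Big)
=n-k+1+\frac4\delta\Big(\log\Delta^2-\sum_{j<k}\log g_j\Big).$$
The second expression shows that $\Lambda_k$ commutes with $T_j$ for $j\ge k$. Also $\varphi_k$ commutes with $T_j$ for $j\ge k+1$. Hence both $L_k\Lambda_k$ and $L_k\varphi_kR_k=R_k^*L_{k+1}\varphi_kR_k$ are self-adjoint. We prove by downward induction on $k$ that
$$L_k\varphi_kR_k\ge L_k\Lambda_k.\tag{7}$$
Since $\varphi_1=1$, the case $k=1$ is the proposition. The case $k=n$ is (4).

Let $k<n$, and assume (7) for $k+1$. For $\xi\in\mathcal K$ put
$$\eta=R_k\xi,\qquad x=L_{k+2}^{1/2}R_{k+1}\eta .$$
The operator $L_{k+2}$ commutes with $T_k$, $E_k$, $\varphi_k$ and $\varphi_{k+1}$. By (2), $L_k$ has the left factor $1+T_k$. Therefore
$$L_{k+2}E_kR_{k+1}\eta=E_kL_k\xi=0.$$
Since $L_{k+2}$ and $L_{k+2}^{1/2}$ have the same kernel, $E_kx=0$. So Lemma 1 applies to $T_k$, $g_k$ and $x$. Together with (5) and the induction hypothesis, it gives
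$$\operatorname{Re}\langle\varphi_kx,T_kx\rangle\ge\langle\varphi_{k+1}x,x\rangle
=\langle L_{k+1}\varphi_{k+1}R_{k+1}\eta,\eta\rangle\ge\langle L_{k+1}\Lambda_{k+1}\eta,\eta\rangle .$$
Now use (6) and the fact that $\varphi_k$ commutes with $R_{k+1}$:
$$\begin{aligned}
\operatorname{Re}\langle L_k\varphi_kR_k\xi,R_k\xi\rangle
&=\langle L_{k+1}\varphi_k\eta,\eta\rangle+\operatorname{Re}\langle\varphi_kx,T_kx\rangle\\
&\ge\langle L_{k+1}(\varphi_k+\Lambda_{k+1})\eta,\eta\rangle\\
&\ge\langle L_{k+1}\Lambda_k\eta,\eta\rangle=\langle L_k\Lambda_k\xi,R_k\xi\rangle .
\end{aligned}$$
The last inequality holds because $\varphi_k+\Lambda_{k+1}-\Lambda_k$ is positive by (4) and commutes with $L_{k+1}$. Lemma 2, with $P=L_k$, $P'=L_{k+1}$, $R=R_k$ and $X=\varphi_kR_k-\Lambda_k$, now gives (7). ∎

## 4. Proof of Theorem A

For a positive operator $P$ with closed range, let $P^\dagger$ be the inverse of $P$ on $\operatorname{ran}P$, extended by zero on $\ker P$.

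### Part 1

Put $b=8/\delta$ and $\theta=b/(1+b)$. We prove by induction on $r$ that, for every braid family of rank $r$ with gap $\delta$, the operator $\mathcal P$ has closed range and
$$\|\mathcal P^\dagger\|\le(1+b)^r,\qquad\|\Delta\mathcal P^\dagger\|\le b^r.\tag{8}$$
The first inequality is part 1. The case $r=0$ is trivial, so let $r\ge1$.

Split a proper subset $J\subsetneq S$ into maximal intervals. Operators belonging to different intervals commute, and $\mathcal P_J$ and $\Delta_J$ are the products of the corresponding operators for the intervals. By the induction hypothesis, $\mathcal P_J$ has closed range and
$$\|\mathcal P_J^\dagger\|\le(1+b)^{|J|},\qquad\|\Delta_J\mathcal P_J^\dagger\|\le b^{|J|}.\tag{9}$$

The spectral projections of $|\Delta|$ commute with all the $T_i$. So the family is a direct sum of two braid families with gap $\delta$, one with $|\Delta|\le\theta^r$ and one with $|\Delta|\ge\theta^r$. It suffices to treat them separately.

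*Case 1: $|\Delta|\le\theta^r$.* Let $\Pi$ be the projection onto $(\ker\mathcal P)^\perp$, and let $\Pi_J=\mathcal P_J^\dagger\mathcal P_J$ for $J\ne S$. By (2), $\Pi\Pi_J=\Pi$. Since $\Pi_J$ commutes with $\Delta_J$,
$$\Pi\Delta_JD_J=\Pi\Delta_J\Pi_JD_J=\Pi\Delta_J\mathcal P_J^\dagger\mathcal P .$$
Multiply (3) on the left by $\Pi$, which commutes with $\Delta$. For $x\in\operatorname{ran}\Pi$ this gives
$$x-(-1)^r\Delta x=\Pi\sum_{J\ne S}(-1)^{|J|}\Delta_J\mathcal P_J^\dagger\,\mathcal Px .$$
By (9),
$$(1-\theta^r)\|x\|\le\big((1+b)^r-b^r\big)\|\mathcal Px\|=(1-\theta^r)(1+b)^r\|\mathcal Px\| .$$
Hence $\mathcal P$ has closed range and $\|\mathcal P^\dagger\|\le(1+b)^r$. It follows that $\|\Delta\mathcal P^\dagger\|\le\theta^r(1+b)^r=b^r$.

*Case 2: $|\Delta|\ge\theta^r$.* Here
$$n+\tfrac4\delta\log\Delta^2\ge n-rb\log(1+1/b)\ge n-r=1 .$$
So Proposition 3 and (5) give
$$\mathcal P\le R_1^*L_2R_1=\mathcal PL_2^\dagger\mathcal P.\tag{10}$$
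We have $L_2=\mathcal P_J$ with $J=\{2,\dots,r\}$. By (9), $\mathcal P\le(1+b)^{r-1}\mathcal P^2$. Thus $\mathcal P$ has closed range and $\|\mathcal P^\dagger\|\le(1+b)^{r-1}$.

Next, $\Delta=T_u\Delta_J$ for some permutation $u$. Hence
$$\big\||\Delta|L_2^\dagger\big\|=\|\Delta L_2^\dagger\|\le\|\Delta_JL_2^\dagger\|\le b^{r-1}.$$
Multiplying (10) by the central positive operator $|\Delta|$ gives $|\Delta|\mathcal P\le b^{r-1}\mathcal P^2$. Multiplying on both sides by $\mathcal P^\dagger$ gives $0\le|\Delta|\mathcal P^\dagger\le b^{r-1}$. Since $b\ge1$, (8) follows. ∎

### Part 2

Put $q=1-\delta$. The case $q=0$ is trivial. Otherwise, repeat the induction for families with all $\|T_i\|\le q$, now with $b=q/\delta$ and $\theta=q$. We have $\|\Delta\|\le q^{r(r+1)/2}\le\theta^r$. So only Case 1 is needed, and that case did not use the value of $b$. Finally $1+b=1/\delta$, and $\mathbb P_n=1$ by (1). ∎

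### Part 3

Let $q=1-\delta$ and $T=qF$. By part 2, the symmetrizers are invertible. Choose orthonormal vectors $e_1,\dots,e_n$, and put
$$e=e_1\otimes\dots\otimes e_n,\qquad e'=e_n\otimes\dots\otimes e_1,\qquad p_n=\langle\mathcal P_n^{-1}e,e\rangle>0 .$$
We derive a recursion of the kind studied by Meljanac and Svrtan [10]. By (2) and (3),
$$\mathcal P^{-1}=\sum_{J\subseteq S}(-1)^{|J|}\Delta_J\mathcal P_J^{-1}.\tag{11}$$
For $J\ne S$, the vector $\Delta_J\mathcal P_J^{-1}e$ lies in the span of the $W_J$-permutations of $e$, so it is orthogonal to $e'$. Also $\Delta e=q^{\binom n2}e'$ and $\Delta e'=q^{\binom n2}e$. Thus (11) gives $\langle\mathcal P^{-1}e,e'\rangle=(-1)^{n-1}q^{\binom n2}p_n$, and therefore
$$(-1)^{n-1}\langle\Delta\mathcal P^{-1}e,e\rangle=q^{n(n-1)}p_n .$$
Subsets $J$ correspond to compositions $(n_1,\dots,n_l)$ of $n$. The $(e,e)$ entry of (11) now reads $p_n=\sum\prod_iq^{n_i(n_i-1)}p_{n_i}$, summed over all compositions. Separating the first part of the composition, we get
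$$(1-q^{n(n-1)})\,p_n=\sum_{k=1}^{n-1}q^{k(k-1)}p_kp_{n-k}\quad(n\ge2),\qquad p_1=1.$$

Let $m\ge1$ be the largest integer with $m(m-1)\delta\le\frac12$, and let $a=1/(24\delta)$. Since $q^j\ge1-j\delta$, we have $q^{k(k-1)}\ge\frac12$ for $k\le m$. We show by induction that $p_n\ge\min(n,m)\,a^{n-1}$, which is clear for $n=1$.

For $2\le n\le m$,
$$p_n\ge\frac{a^{n-2}}{2n(n-1)\delta}\sum_{k=1}^{n-1}k(n-k)=\frac{n+1}{12\delta}\,a^{n-2}\ge na^{n-1}.$$
For $n>m$, using $m(m+1)\delta>\frac12$,
$$p_n\ge\frac{a^{n-2}}2\sum_{k=1}^mk(m+1-k)=\frac{m(m+1)(m+2)}{12}\,a^{n-2}\ge ma^{n-1}.$$
Hence $\|\mathcal P_n^{-1}\|\ge p_n\ge(24\delta)^{-(n-1)}$. ∎

**Remark.** Under the hypothesis of part 1, a uniform one-step inequality $\mathcal P_{m+1}\ge c\,(1\otimes\mathcal P_m)$ as in [1] can fail even when $1+T$ is invertible. On $\mathbb C^2$, let $T$ fix $e_1\otimes e_1$ and send every other $e_i\otimes e_j$ to $q\,e_j\otimes e_i$, where $0<q<1$. For
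$$\xi=\sum_{k=0}^m\binom mk(-q)^k\,e_1^{\otimes k}\otimes e_2\otimes e_1^{\otimes(m-k)}$$
one computes $R_1\xi=(1-q^2)^m\,e_2\otimes e_1^{\otimes m}$. So $\langle\mathcal P_{m+1}\xi,\xi\rangle=(1-q^2)^m\,m!$, whereas $\langle(1\otimes\mathcal P_m)\xi,\xi\rangle\ge m!$.

## 5. Proof of Theorem B

### Part 1

It suffices to consider a braid family $T_1,T_2$ of rank two, with $\Delta=T_1T_2T_1$. The space $U=\ker(1-\Delta^2)$ reduces the family, so we treat $U$ and $U^\perp$ separately.

Since $\Delta^2\le T_i^2\le1$, both $T_i$ are involutions on $U$. There they define a unitary representation of $S_3$, which is an orthogonal sum of irreducible ones. In a one-dimensional representation $K_1=K_2$, so the cosine is $0$. In the two-dimensional one, $K_1$ and $K_2$ are lines at angle $\pi/3$. So the claim holds on $U$.

Now assume that $1-\Delta^2$ is injective. Positivity of the symmetrizer for the braid family $-T_1,-T_2$ gives
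$$N:=1-T_1-T_2+T_1T_2+T_2T_1-\Delta\ge0 .$$
For $x\in K_1$ we have $Nx=2(x-T_2x-\Delta x)$ and $\langle T_2x,x\rangle=\langle\Delta x,x\rangle$. So for $x\in K_1$ and $y\in K_2$,
$$\langle Nx,x\rangle=2\|x\|^2-4\langle\Delta x,x\rangle,\qquad\langle Nx,y\rangle=4\langle x,y\rangle-2\langle\Delta x,y\rangle .$$
The same formulas hold with $x$ and $y$ exchanged.

We have $\Delta E_1=E_2\Delta$ and $\Delta E_2=E_1\Delta$. Hence, on the external direct sum $K_1\oplus K_2$,
$$C(x,y)=(E_1y,E_2x),\qquad D(x,y)=(\Delta y,\Delta x)$$
are commuting self-adjoint contractions, with $CD(x,y)=(E_1\Delta x,E_2\Delta y)$. For $v=(x,y)$ the formulas above give
$$0\le\langle N(x+y),x+y\rangle=\langle(2+4C-2D-4CD)v,v\rangle=2\langle(1+2C)(1-D)v,v\rangle .$$
The positive operator $1-D$ is injective, because $D^2=\Delta^2\oplus\Delta^2$. So $(1-D)^{1/2}$ has dense range, and we conclude that $1+2C\ge0$. For unit vectors $x\in K_1$ and $y\in K_2$ this says $\operatorname{Re}\langle x,y\rangle\ge-\frac12$. Changing the phase of $y$ gives $|\langle x,y\rangle|\le\frac12$. ∎

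### Part 2

Let $\Gamma$ be the $(n-1)\times(n-1)$ matrix with $\Gamma_{ij}=\frac12$ if $|i-j|=1$ and $\Gamma_{ij}=0$ otherwise. Its eigenvalues are $\cos(k\pi/n)$ for $1\le k<n$. Put $\rho=\|\Gamma\|=\cos(\pi/n)$.

Let $E_{ij}$ be the projection onto $K_i\cap K_j$. If $|i-j|\ge2$, then $E_i$ and $E_j$ commute. Together with part 1 this gives
$$\|E_iE_j-E_{ij}\|\le\Gamma_{ij}\qquad(i\ne j).\tag{12}$$
Put $d(x)=(\|E_ix\|)_{i\in S}$ and $G=\sum_iE_i$. By (12), for $i\ne j$,
$$\operatorname{Re}\langle E_ix,E_jx\rangle\ge\|E_{ij}x\|^2-\Gamma_{ij}\,d_i(x)d_j(x).$$
Therefore
$$\|Gx\|^2\ge\langle(1-\Gamma)d(x),d(x)\rangle\ge(1-\rho)|d(x)|^2=(1-\rho)\langle Gx,x\rangle .$$
So $G$ has no spectrum in $(0,1-\rho)$. By (1), $\ker G=\mathcal F_n$. Hence $G\ge(1-\rho)(1-\mathbb P_n)$.

For $f\in\ker\mathcal P_n$, take $f_i=E_iG^\dagger f$. Then $\sum_if_i=f$, and $\sum_i\|f_i\|^2=\langle G^\dagger f,f\rangle\le\|f\|^2/(1-\rho)$. ∎

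### Part 3

For $i\ne j$ we have $E_i(1-E_j)=(E_i-E_{ij})-(E_iE_j-E_{ij})E_j$. By (12),
$$d_i((1-E_j)y)\le d_i(y)+\Gamma_{ij}\,d_j(y).$$
Let $y\in\operatorname{ran}Q_2$, so that the even coordinates of $d(y)$ vanish. Apply the factors of $Q_1$ one at a time. The odd coordinates never increase, and at the end they vanish. The displayed inequality therefore gives $d(Q_1y)\le\Gamma d(y)$ coordinatewise, and so $|d(Q_1y)|\le\rho|d(y)|$. The same holds with $Q_1$ and $Q_2$ exchanged.

Put $X=Q_1Q_2-\mathbb P_n$. For $y\perp\mathcal F_n$, the vector $z=(X^*X)^ky=(Q_2Q_1)^kQ_2y$ is also orthogonal to $\mathcal F_n$. By part 2,
$$(1-\rho)\|z\|^2\le|d(z)|^2\le(n-1)\rho^{4k}\|y\|^2 .$$
Since $X$ vanishes on $\mathcal F_n$, we get $\|X\|^{4k}\le(n-1)\rho^{4k}/(1-\rho)$ for all $k$. Hence $\|X\|\le\rho$. Finally, $(Q_1Q_2)^k-\mathbb P_n=(XX^*)^{k-1}X$. ∎

### Part 4

We use the decomposition theorem of Grinbaum-Reizis and Oppenheim [6, Theorem 2.6], which in our indexing reads as follows.

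> Let $(K_i)_{i\in S}$ be finitely many closed subspaces of a Hilbert space, and define $K_J$ and $Z_J$ as in Section 1. Suppose the matrix with diagonal entries $1$ and off-diagonal entries $-c(K_i,K_j)$ is positive definite. Then each $K_J$ is the direct sum of the $Z_I$ with $I\supseteq J$.

The hypothesis follows from (12), since for real $t_i$,
$$\sum_it_i^2-\sum_{i\ne j}c(K_i,K_j)t_it_j\ge\sum_it_i^2-\sum_{i,j}\Gamma_{ij}|t_i||t_j|\ge(1-\rho)\sum_it_i^2 .\qquad∎$$

### Sharpness

Let $T$ be the flip on $\mathbb C^2$. Let $v_j$ be the elementary tensor with $e_2$ in position $j$ and $e_1$ elsewhere. The span of $v_1,\dots,v_n$ reduces every $T_i$. On this span, $E_i$ is the projection onto the line through $\alpha_i=(v_i-v_{i+1})/\sqrt2$. The Gram matrix of the $\alpha_i$ is $1-\Gamma$, which gives equality in parts 1 and 2.

The odd and the even $\alpha_i$ form orthonormal bases of $\ker Q_1$ and $\ker Q_2$ in this span. These two spaces meet trivially, and their cross Gram matrix has norm $\rho$. The Friedrichs angle is unchanged on passing to orthogonal complements [9, §3]. So $\|X\|=\rho$, which gives equality in part 3. ∎

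## 6. Consequences

**Corollary 4.** The following are equivalent.

1. $-1$ is not an accumulation point of $\sigma(T)$.
2. $\mathcal F_2$ is complete in the Fock norm.
3. Every $\mathcal F_n$ is complete in the Fock norm.

In that case $\mathcal F_n=\operatorname{ran}\mathcal P_n=\bigcap_i\operatorname{ran}(1+T_i)$, with no closures.

*Proof.* By the open mapping theorem, $\mathcal F_n$ is complete in the Fock norm if and only if $\mathcal P_n$ is bounded below on $\mathcal F_n$. For $n=2$ this is condition 1. By Theorem A, condition 1 implies it for every $n$. In that case $\mathcal P_n$ and all the $1+T_i$ have closed range, and the last assertion follows from (1). ∎

The multicomponent systems of [4] have $H=L^2(\mathbb R^d\to\mathbb C^m)$ and $(Tf)(x,y)=C_{x,y}f(y,x)$. Here $\|C_{x,y}\|\le1$, $C_{x,y}^*=C_{y,x}$, and $C_{x,y}$ satisfies the spectral Yang–Baxter equation.

**Corollary 5.** For such a system, all the $\mathcal F_n$ are complete if and only if there is $q\in[0,1)$ such that, for almost all $(x,y)$, the matrix $C_{x,y}$ has no singular value in $(q,1)$. In that case
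$$\Big(\frac{1-q}9\Big)^{n-1}\|f\|^2\le\langle\mathcal P_nf,f\rangle\le n!\,\|f\|^2\qquad(f\in\mathcal F_n).$$

*Proof.* Identify $f$ with the pair $(f(x,y),f(y,x))$ on the half-space where the first coordinates satisfy $x^1<y^1$. Then $T$ becomes multiplication by
$$\begin{pmatrix}0&C_{x,y}\\C_{x,y}^*&0\end{pmatrix}.$$
The eigenvalues of this matrix are plus and minus the singular values of $C_{x,y}$. Now apply Corollary 4 and Theorem A. The upper bound is the triangle inequality. ∎

For example, $\mathcal F_2$ is not complete when $C_{x,y}=e^{-|x-y|}F$. So the statement in [4, §2.1] that the spaces $\mathcal F_n$ are Hilbert spaces needs a hypothesis, and Corollary 4 gives the exact one.

Finally, let $\mathcal B(T)=\bigoplus_nH^{\otimes n}/\ker\mathcal P_n$. When $\dim H<\infty$, this is the algebra generated by the creation operators, also known as the Nichols algebra of $T$.

**Corollary 6.** If $\dim H<\infty$, then $\mathcal B(T)$ is a Koszul algebra. Moreover,
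$$\sum_{n\ge0}(\dim\mathcal F_n)\,t^n=\Big(\sum_{n\ge0}(-1)^n\ell_n\,t^n\Big)^{-1},$$
where $\ell_0=1$, $\ell_1=\dim H$, and $\ell_n=\dim\{f\in H^{\otimes n}:T_if=-f\text{ for all }i\}$.

*Proof.* By (1), $\mathcal B(T)$ is the quadratic algebra with relation space $\ker(1+T)$. Backelin's criterion [11, Chapter 2, Theorem 4.1] says that it is Koszul if and only if, for every $n$, the subspaces $K_1,\dots,K_{n-1}$ generate a distributive lattice. By part 4 of Theorem B, $H^{\otimes n}$ is the direct sum of the $Z_I$, and each $K_i$ is the sum of some of them. So the lattice is distributive.

Möbius inversion of $\dim K_J=\sum_{I\supseteq J}\dim Z_I$ gives
$$\dim\mathcal F_n=\sum_{J\subseteq S}(-1)^{|J|}\dim K_J=\sum_{(n_1,\dots,n_l)}\ \prod_{i=1}^l(-1)^{n_i-1}\ell_{n_i},$$
where the last sum runs over the compositions of $n$. This is the stated identity. ∎

No condition is imposed here on the number of eigenvalues of $T$, and $T$ need not be invertible.
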